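\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The negative minimum modulus theorem]{A short proof of the negative
minimum modulus theorem and of its consequence for ultradifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Cior\u{a}nescu and Zsid\'o obtained in 1979 a lower estimate for entire functions
dominated by a canonical product $\omega$, assuming that
$\int_1^\infty t^{-2}w(t)\ln\big(t/w(t)\big)\,dt$ converges, where $w=\ln|\omega|$.
Zsid\'o later showed, building on an idea of Hayman, that the estimate fails whenever
this integral diverges. We give a short, self-contained proof of his theorem. The
counterexample is the same, but the chain of reductions used to verify it is replaced by
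one pointwise inequality, integrated term by term. The same inequality shows directly
that the associated ultradifferential operator has no ultradistribution fundamental
solution.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main result of \cite{Z}, the
negative minimum modulus theorem (\cite{Z}, Theorem 3.10). Throughout, ``increasing''
is meant in the weak sense, and $\ln^+x=\max(\ln x,0)$.

Let $\mathbf{\Omega}$ be the set of the products
\[
\omega(z)=\prod_{k=1}^\infty\Big(1+\frac{iz}{t_k}\Big),\qquad
0<t_1\le t_2\le\dots\le+\infty,\quad t_1<+\infty,\quad
\sum_{k=1}^\infty\frac1{t_k}<+\infty .
\]
For $\omega\in\mathbf{\Omega}$ we write
\[
w(t)=\ln|\omega(t)|,\qquad
I(\omega)=\int_1^\infty\frac{w(t)}{t^2}\,\ln\frac{t}{w(t)}\,dt .
\]
The condition $I(\omega)<+\infty$ is called \emph{mild strong non-quasianalyticity} in
\cite{Z}. Under this condition, Cior\u{a}nescu and Zsid\'o proved a minimum modulus
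theorem for entire functions dominated by powers of $|\omega(|z|)|$, and deduced a
surjectivity theorem for ultradifferential operators (\cite{CZ2}, Theorem 2.2 and
Proposition 2.7). Zsid\'o showed that both conclusions fail for every $\omega$ with
$I(\omega)=+\infty$ (\cite{Z}, Theorems 3.10 and 3.11).

His counterexample has zeros of high multiplicity at the points $\pm2^j$. Most of the
work lies in transferring the hypothesis $I(\omega)=+\infty$ to these multiplicities.
The proof in \cite{Z}, which is the only one we know, does this in four steps:
\begin{itemize}
\item $w$ is replaced by the counting function of $(t_k)$, by appeal to \cite{CZ2},
Lemma 2.1;
\item the divergence is recast as a statement about all non-quasianalytic weights
(\cite{Z}, Proposition 5.2);
\item that statement is discretized (\cite{Z}, Proposition 5.3);
\item summation by parts carries it over to the dyadic increments of the counting
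function (\cite{Z}, Proposition 5.4).
\end{itemize}
The Schwarz lemma then gives the conclusion (\cite{Z}, Lemma 6.1).

Section 2 contains the definitions and the statements of Zsid\'o's two theorems.

In Section 3 we replace the four steps by the single inequality (\ref{key}). The
function $w$ is comparable to a sum of dilates of one fixed function, and the
coefficients of this sum are exactly the multiplicities. Since $I(\omega)$ has the form
of an entropy, it can be estimated one summand at a time.

In Section 4 the negative minimum modulus theorem follows from an estimate of one factor
of the product. Its proof uses no result from the literature beyond elementary analysis.
In Section 5 we prove the non-surjectivity theorem without Cior\u{a}nescu's surjectivity
criterion (quoted in \cite{Z}, Proposition 3.5).

The counterexample is Zsid\'o's, apart from the treatment of the finitely many
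$t_k\le1$. The idea of testing the lower estimate at the multiple zeros and summing over
them is credited in \cite{Z} to W.~K.~Hayman. The use of $\ln x\le x$ to remove an
unknown weight from a logarithm also occurs in \cite{Z}, Proposition 5.2. Inequality
(\ref{key}) adapts the standard proof that the entropy of a mixture is at most the
entropy of its weights plus the mean entropy of its components; see \cite{M} for this
bound and its refinements. Our contribution is to apply that argument here, and to give
the direct proof in Section 5.

\section{Ultradifferential operators and the two theorems}

By a \emph{weight} we mean an increasing function $\beta:(0,+\infty)\to(0,+\infty)$
with
\[
\int_1^\infty\frac{\beta(t)}{t^2}\,dt<+\infty .
\]
Positive constants are weights, and so are sums, positive multiples and dilates of
weights.

Put $\ell(x)=\frac12\ln(1+x^2)$. Integration by parts gives
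$\int_0^\infty\ell(x)x^{-2}\,dx=\pi/2$. Hence, for $\omega\in\mathbf{\Omega}$,
\begin{equation}\label{w}
w(t)=\sum_{k=1}^\infty\ell\Big(\frac t{t_k}\Big),\qquad
\int_0^\infty\frac{w(t)}{t^2}\,dt=\frac\pi2\sum_{k=1}^\infty\frac1{t_k}<+\infty,
\end{equation}
so $w$ is a weight. Moreover $w(t)/t\le\int_t^\infty w(s)s^{-2}\,ds\to0$ as
$t\to+\infty$. Thus the integrand of $I(\omega)$ is eventually positive, and
$I(\omega)$ is well defined in $(-\infty,+\infty]$.

\begin{theorem}[Zsid\'o]\label{main}
Let $\omega\in\mathbf{\Omega}$ and $I(\omega)=+\infty$. There is an entire function $f$
with $f(0)=1$ and
\begin{equation}\label{dom}
|f(z)|\le\big|\omega(|z|)\big|^2,\qquad z\in\mathbb{C},
\end{equation}
for which no weight $\beta$ satisfies
\begin{equation}\label{min}
\sup_{\substack{s\in\mathbb{R}\\ |s-t|\le\beta(t)}}\ln|f(s)|\ge-\beta(t),\qquad t>0 .
\end{equation}
\end{theorem}

The rest of this section is needed only in Section 5. Let
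$\widehat\varphi(t)=\frac1{2\pi}\int\varphi(s)e^{-its}\,ds$. For
$\rho\in\mathbf{\Omega}$ and a compact set $K\subset\mathbb{R}$, the Fr\'echet space
$\mathcal{D}_\rho(K)$ consists of the continuous functions $\varphi$ supported in $K$
for which all the norms
\[
p_{\rho,N}(\varphi)=\sup_{t\in\mathbb{R}}|\widehat\varphi(t)|\,|\rho(t)|^N,
\qquad N=1,2,\dots,
\]
are finite. The inductive limit of these spaces is $\mathcal{D}_\rho$, and its dual
$\mathcal{D}_\rho'$ is the space of $\rho$-ultradistributions. We use two basic facts of
the theory (\cite{CZ1}, Section 2, in particular Theorem 2.21).
\begin{itemize}
\item[(a)] For each compact interval, some function in $\mathcal{D}_\rho$ equals $1$ on
that interval.
\item[(b)] Let $g$ be entire of exponential type $0$, with $|g(it)|\le d\,|\rho(t)|^m$
on $\mathbb{R}$ for some $d>0$ and some integer $m\ge1$. Then
$\widehat{g(D)\varphi}(t)=g(it)\widehat\varphi(t)$ defines a continuous operator $g(D)$
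on $\mathcal{D}_\rho$ which does not enlarge supports.
\end{itemize}
The operators in (b) are the \emph{$\rho$-ultradifferential operators with constant
coefficients}. They act on $\mathcal{D}_\rho'$ by $(g(D)E)(\varphi)=E(g(-D)\varphi)$.
One says that $g(D)$ is \emph{of convergence type} if a bound
$|g(z)|\le d\,|\rho(|z|)|^m$ holds on all of $\mathbb{C}$.

\begin{theorem}[Zsid\'o]\label{op}
Let $\omega\in\mathbf{\Omega}$ and $I(\omega)=+\infty$. There is an
$\omega$-ultradifferential operator $T$, with constant coefficients and of convergence
type, which has the following property. If $\rho\in\mathbf{\Omega}$ and
$|\omega|\le c\,|\rho|$ on $\mathbb{R}$ for some $c>0$, then $TE=\delta_0$ has no
solution $E\in\mathcal{D}_\rho'$. In particular,
$T\mathcal{D}_\rho'\ne\mathcal{D}_\rho'$.
\end{theorem}

\section{A test for mild strong non-quasianalyticity}

Fix $\omega\in\mathbf{\Omega}$, and round each finite $t_k$ up to the nearest number of
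the form $2^j$, $j\in\mathbb{Z}$. Let $R\subset[t_1,+\infty)$ be the set of the values
obtained, and let
\[
n_r=\#\{k:\ r/2<t_k\le r\}\ge1,\qquad r\in R,
\]
be their multiplicities. Then $\sum_{r\in R}n_r/r\le\sum_k1/t_k<+\infty$. Since $\ell$
is increasing on $[0,+\infty)$, (\ref{w}) gives
\begin{equation}\label{compare}
\sum_{r\in R}n_r\,\ell(t/r)\le w(t)\le\sum_{r\in R}n_r\,\ell(2t/r),\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{test}
If some weight $\gamma$ satisfies $n_r\ln(r/n_r)\le\gamma(r)$ for all $r\in R$, then
$I(\omega)<+\infty$.
\end{lemma}

\begin{proof}
We use the upper bound in (\ref{compare}) outside the logarithm. Inside the logarithm,
in the term with index $r$, we use the lower bound $w(t)\ge n_r\,\ell(t/r)$. This gives
\begin{equation}\label{key}
w(t)\ln^+\frac t{w(t)}\le
\sum_{r\in R}n_r\,\ell(2t/r)\,\ln^+\frac t{n_r\,\ell(t/r)},\qquad t>0 .
\end{equation}
All terms are nonnegative, so we may divide by $t^2$ and integrate term by term over
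$(0,+\infty)$. Substituting $t=rx$ and using $\ln^+(uv)\le\ln^+u+\ln^+v$, we obtain
\begin{align*}
I(\omega)&\le\sum_{r\in R}\frac{n_r}r\int_0^\infty\frac{\ell(2x)}{x^2}
\Big(\ln^+\frac r{n_r}+\ln^+\frac x{\ell(x)}\Big)\,dx\\
&\le\pi\sum_{r\in R}\frac{\gamma(r)}r
+\Big(\sum_{r\in R}\frac{n_r}r\Big)
\int_0^\infty\frac{\ell(2x)}{x^2}\,\ln^+\frac x{\ell(x)}\,dx .
\end{align*}
The last integral converges, because its integrand is $O(\ln(1/x))$ at $0$ and
$O(x^{-2}\ln^2x)$ at infinity. Finally, $\gamma$ is increasing and the intervals
$[r,2r)$, $r\in R$, are disjoint, so
\[
\sum_{r\in R}\frac{\gamma(r)}r\le2\sum_{r\in R}\int_r^{2r}\frac{\gamma(t)}{t^2}\,dt
\le2\int_{t_1}^\infty\frac{\gamma(t)}{t^2}\,dt<+\infty .\qedhere
\]
\end{proof}

\section{Proof of the negative minimum modulus theorem}

\begin{proof}[Proof of Theorem \ref{main}]
With $R$ and $n_r$ as in Section 3, put
\begin{equation}\label{f}
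f(z)=\prod_{r\in R}\Big(1-\frac{z^2}{r^2}\Big)^{n_r}.
\end{equation}
This function is entire, since $\sum n_r/r^2<+\infty$, and $f(0)=1$. Estimating every
factor by $|1-\zeta^2|\le1+|\zeta|^2$ and using the lower bound in (\ref{compare}), we
get (\ref{dom}). For the factors belonging to one chosen $r$ we may use instead
\[
|1-\zeta^2|\le|1-\zeta|\,(1+|\zeta|)\le2\,|1-\zeta|\,(1+|\zeta|^2).
\]
The same computation then gives
\begin{equation}\label{zero}
|f(z)|\le\Big(\frac{2|z-r|}r\Big)^{n_r}\big|\omega(|z|)\big|^2,\qquad
z\in\mathbb{C},\ r\in R .
\end{equation}

Suppose that a weight $\beta$ satisfies (\ref{min}). We claim that
\begin{equation}\label{claim}
n_r\ln\frac r{n_r}\le3\beta(r)+2w(2r),\qquad r\in R .
\end{equation}
If $\beta(r)\ge r$, this is clear, as the left side is at most $r$. If $\beta(r)<r$,
then $|s-r|\le\beta(r)$ implies $|s|\le2r$. So (\ref{min}) at $t=r$ and (\ref{zero})
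yield
\[
-\beta(r)\le n_r\ln\frac{2\beta(r)}r+2w(2r)
=n_r\ln\frac{2\beta(r)}{n_r}-n_r\ln\frac r{n_r}+2w(2r).
\]
By $\ln x\le x$, the first term on the right is at most $2\beta(r)$, and (\ref{claim})
follows.

Since $3\beta(t)+2w(2t)$ is a weight, Lemma \ref{test} gives $I(\omega)<+\infty$,
contrary to the hypothesis.
\end{proof}

\section{Proof of the non-surjectivity theorem}

We test a fundamental solution on modulated cut-off functions, a method that goes back
to Ehrenpreis \cite{E}. The cut-offs are built by repeated averaging, as in \cite{H},
Sections 1.3 and 1.4. We average exactly $n_r$ times, so that the decay gained cancels
the factor $|z-r|^{n_r}$ in (\ref{zero}).

\begin{proof}[Proof of Theorem \ref{op}]
Let $f$ be given by (\ref{f}), and put $g(z)=f(-iz)$, so that $g(it)=f(t)$. By
(\ref{dom}) and $w(t)=o(t)$, the function $g$ has exponential type $0$, and $T=g(D)$ is
an $\omega$-ultradifferential operator with constant coefficients and of convergence
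type.

Let $\rho$ and $c$ be as in the statement, and suppose that $TE=\delta_0$ with
$E\in\mathcal{D}_\rho'$. As $g$ is even, this means that $\varphi(0)=E(T\varphi)$ for
all $\varphi\in\mathcal{D}_\rho$. Choose $\psi\in\mathcal{D}_\rho$ equal to $1$ on
$[-2,2]$, and put $K=\operatorname{supp}\psi+[-2,2]$. Since $T$ maps
$\mathcal{D}_\rho(K)$ into itself and $E$ is continuous there, we can find $C$ and $N$
with
\begin{equation}\label{apriori}
|\varphi(0)|\le C\sup_{t\in\mathbb{R}}|f(t)\widehat\varphi(t)|\,|\rho(t)|^N,\qquad
\varphi\in\mathcal{D}_\rho(K).
\end{equation}

Fix $r\in R$ and write $n=n_r$. On the real axis $|\rho|$ is at least $1$ and increases
with $|t|$. Also $|\rho(2t)|\le|\rho(t)|^4$, because $1+4x\le(1+x)^4$ for $x\ge0$. Since
$|t|\le2\max(r,|t-r|)$, it follows that
\begin{equation}\label{shift}
|\rho(t)|\le|\rho(2r)|\,|\rho(t-r)|^4,\qquad t\in\mathbb{R}.
\end{equation}
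Let $\chi$ be the $n$-fold convolution power of the uniform probability density on
$[-2/n,2/n]$, and put $\varphi(s)=e^{irs}(\psi*\chi)(s)$. Then $\chi$ is supported in
$[-2,2]$, so $\varphi(0)=1$ and $\operatorname{supp}\varphi\subset K$. Moreover
\[
\widehat\varphi(t)=\widehat\psi(t-r)
\bigg(\frac{\sin\big(2(t-r)/n\big)}{2(t-r)/n}\bigg)^{n}.
\]
Thus $\varphi\in\mathcal{D}_\rho(K)$ by (\ref{shift}), and (\ref{zero}) gives
\[
|f(t)\widehat\varphi(t)|\le\Big(\frac nr\Big)^nc^2\,|\rho(t)|^2\,
\big|\widehat\psi(t-r)\big|,\qquad t\in\mathbb{R}.
\]
Inserting this in (\ref{apriori}) and using (\ref{shift}) again, we find
\[
1\le Cc^2\,p_{\rho,4N+8}(\psi)\,\Big(\frac nr\Big)^n|\rho(2r)|^{N+2}.
\]
Hence there is a constant $C'>0$, independent of $r$, such that
\[
n_r\ln\frac r{n_r}\le C'+(N+2)\ln|\rho(2r)|,\qquad r\in R .
\]
The function $C'+(N+2)\ln|\rho(2t)|$ is a weight, by (\ref{w}) applied to $\rho$. Lemma
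\ref{test} now gives $I(\omega)<+\infty$, a contradiction.
\end{proof}

\end{document}
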